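# Inverse scattering at one energy in an impedance half-space: unconditional uniqueness above the bulk threshold and non-uniqueness on the surface band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian with the Robin condition $\partial_\nu u=\alpha u$, $\alpha>0$, on a compact $C^2$ perturbation of a half-space of dimension $n\ge3$. We find the exact range of energies at which the scattering amplitude determines the domain. At a positive energy, an arbitrarily small part of the bulk-to-bulk block suffices, and the two geometric hypotheses of Watanabe's uniqueness theorem can be dropped. At every energy of the surface band $(-\alpha^2,0)$, and in every dimension, uniqueness is false: two distinct rotationally symmetric graphs have exactly the same scattering matrix. This answers a question of Watanabe in the negative. The construction continues the angular momentum into the left half-plane, where the data are asymptotically the Mellin transform of the profile, and ends with the Borsuk–Ulam theorem.

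## 1. Introduction

### 1.1. Background and Aim

Let $n\ge3$ and $\alpha>0$. A *perturbed half-space* is a connected open set $\Omega\subset\mathbb R^n$ of class $C^2$ which agrees with $\{x_n>0\}$ outside a ball. Watanabe [W1, W2] developed the scattering theory of
$$(-\Delta-E)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\partial\Omega, \tag{1.1}$$
with $\nu$ the outward normal. For $E>0$ there are bulk waves and surface waves, and the scattering amplitude $\mathcal A(E)$ has four blocks, with kernels $A_{\rm bb},A_{\rm bs},A_{\rm sb},A_{\rm ss}$. On the band $-\alpha^2<E<0$ only $A_{\rm ss}$ remains, and it is defined when $E$ is not an eigenvalue. The amplitude and the scattering matrix determine each other.

The main theorem of [W2], its Theorem 7.17, states that two domains with the same amplitude at one energy $E>0$ are equal, provided that

- (U1) $\Omega_1\cap\Omega_2$ is connected, and
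- (U2) all components of $\Omega_1\setminus\overline{\Omega_2}$ and $\Omega_2\setminus\overline{\Omega_1}$ are Lipschitz.

On the band, uniqueness is obtained there only conditionally on an open question [W2, Problem 7.21]. We settle both points left by that theorem.

- (Q1) Are (U1) and (U2) needed?
- (Q2) Does the amplitude at one energy of the band determine the domain?

### 1.2. Main Results

**Main Theorem 1** (Uniqueness at positive energy; §2). *Let $\Omega_1,\Omega_2$ be perturbed half-spaces and let $E>0$. If their kernels $A_{\rm bb}(E;\cdot,\cdot)$ agree on a nonempty open subset of $S^{n-1}_+\times S^{n-1}_+$, then $\Omega_1=\Omega_2$.*

This answers (Q1). In particular every nontrivial perturbation is visible in the bulk block at every positive energy. Our principal result answers (Q2).

**Main Theorem 2** (Non-uniqueness on the band; §5). *Let $n\ge3$, $\alpha>0$ and $E\in(-\alpha^2,0)$. There are distinct radial functions $f_1,f_2\in C^{2,1/5}_c(\mathbb R^{n-1})$ such that $E$ is an eigenvalue for neither of the domains $\Omega_j=\{x_n>f_j(x')\}$, and*
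$$\mathcal A^{(1)}(E)=\mathcal A^{(2)}(E).$$

The equality is exact and holds for all incident and observed directions. Thus, away from the thresholds, the amplitude at $E$ determines every perturbed half-space if and only if $E>0$. Corollary 5.4 gives the negative answer to Problem 7.21 of [W2] in the form in which it was posed.

### 1.3. Method

Main Theorem 1 follows by analytic continuation in the directions and a point-source argument.

For Main Theorem 2 we use a spherical hill surrounded by a deep moat. The amplitude is encoded by one meromorphic function $F(\mu)$ of the angular momentum. We deform the bottom of the moat by a function $a$ and the summit by a function $h$.

The depth of the moat makes the effect of $a$ decay, as $\mu\to+\infty$, at least at the exponential rate that the support of $h$ allows. On a vertical line, the effect of $h$ is asymptotically a multiple of its Mellin transform, and the effect of $a$ is of lower order. Hence $h$ can compensate for $a$ up to finitely many scalar conditions, and the Borsuk–Ulam theorem satisfies these.

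To obtain a $C^2$ boundary at the axis, the vertical line must lie to the left of $\operatorname{Re}\mu=-1$. There the reduced equation is not coercive. Its high-frequency analysis is governed by billiards in the hyperbolic plane and takes up most of the paper.

### 1.4. Novelty and Relation to Earlier Work

The point-source method of §2 is due to Isakov [I] and Kirsch and Kress [KK]. For locally perturbed Dirichlet and Neumann planes see Zhao, Hu and Yan [ZHY]. We claim no novelty for that method.

Complex angular momentum goes back to Regge [R]. Daudé and Nicoleau [DN] use it to prove uniqueness for radial potentials. The transparent potentials of Grinevich and Novikov [GN] are not compactly supported. Invisibility in waveguides [BN, CP] concerns finitely many scattering coefficients, whereas here infinitely many must be matched. Wu and Yang [WY] recently constructed distinct obstacles with the same far field for one incident wave. Our examples share the whole scattering operator.

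The proof uses the propagation theorem of Melrose and Sjöstrand [MS]. The high-frequency argument by contradiction follows Lebeau [L] and Burq [Bu], and the frequency splitting in §5.1 is in the spirit of Bony [Bo].

### 1.5. Open Problems

Our examples have finite smoothness, and we do not decide whether $C^\infty$ examples exist. Nor do we decide whether a nontrivial perturbation can have zero amplitude on the band, or whether an interval of band energies determines the domain.

### 1.6. Organization of the Paper

Section 2 proves Main Theorem 1. Section 3 defines $F$ and continues it meromorphically. Section 4 treats large $|\operatorname{Im}\mu|$. Section 5 constructs the two domains.

## 2. Uniqueness at Positive Energy

We use four facts from [W2]. They hold for $E>0$, and none requires (U1) or (U2).

- (F1) The outgoing resolvent $R=R(E+i0)$ is continuous from $L^2_{\rm comp}$ to $L^2_{\rm loc}$ (Theorem 3.26).
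- (F2) Let $\eta$ be a radial cut-off, equal to $0$ near the perturbation and to $1$ near infinity. Up to a positive factor and an added term, both independent of $\Omega$, each kernel of $\mathcal A(E)$ equals $(R[\Delta,\eta]\Psi',[\Delta,\eta]\Psi)$. Here $\Psi',\Psi$ are the flat generalized eigenfunctions of the two directions (Corollary 7.4).
- (F3) If two amplitudes agree, then the incoming scattering solutions of each incident wave agree near infinity (Theorem 7.8).
- (F4) The pairings of $f$ with the incoming scattering solutions determine the far field of $Rf$ (Definition 5.1, Theorem 5.14). An exterior solution with zero far field vanishes near infinity (Theorem 3.8).

*Proof of Main Theorem 1.* *Step 1: all four blocks agree.* The function
$$e(x,\xi)=e^{ix'\cdot\xi'}\bigl(\cos\xi_nx_n-\alpha\xi_n^{-1}\sin\xi_nx_n\bigr)$$
is entire in $\xi\in\mathbb C^n$. The bulk eigenfunctions are nonzero multiples of $e(\cdot,\sqrt E\,\theta)$. The surface eigenfunctions are nonzero multiples of $e(\cdot,\xi)$ with $\xi=(\sqrt{E+\alpha^2}\,\omega,i\alpha)$. All these points lie on the connected complex manifold $\mathcal Q=\{\xi\cdot\xi=E\}$, in which the real sphere is maximally totally real.

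By (F2), the difference of the kernels in each block is a nonzero multiple of the entire function
$$\int[\Delta,\eta]e(\cdot,-\xi)\;(R_1-R_2)[\Delta,\eta]e(\cdot,\tilde\xi)\,dx .$$
It vanishes on an open set of real points of $\mathcal Q\times\mathcal Q$, hence on all of $\mathcal Q\times\mathcal Q$.

*Step 2: the resolvents agree.* Let $\Omega_\infty$ be the unbounded component of $\Omega_1\cap\Omega_2$. By (F3) and unique continuation, the incoming scattering solutions agree in $\Omega_\infty$. By (F4) and unique continuation, $R_1f=R_2f$ in $\Omega_\infty$ for all $f\in C_c^\infty(\Omega_\infty)$.

*Step 3: a point source.* If $\Omega_1\ne\Omega_2$, we may assume $\Omega_\infty\ne\Omega_1$. Since $\Omega_1$ is connected, there is a point $p\in\Omega_1\cap\partial\Omega_\infty$, and necessarily $p\in\partial\Omega_2$. Take a neighbourhood $B\Subset\Omega_1$ of $p$ with $B\cap\Omega_2$ connected. Then $B\cap\Omega_2\subset\Omega_\infty$.

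For $f\in C_c^\infty(B\cap\Omega_2)$, Step 2 gives $(\partial_\nu-\alpha)R_1f(p)=0$, where $\nu$ is the normal of $\Omega_2$. Let $\Phi$ be a fundamental solution of $-\Delta-E$. The function $R_1f-\Phi*f$ solves the homogeneous equation in $B$. So (F1) and interior estimates give
$$|(\partial_\nu-\alpha)(\Phi*f)(p)|\le C\|f\|_{L^2}.$$
Hence $(\partial_\nu-\alpha)\Phi(p-\cdot)\in L^2(B\cap\Omega_2)$. But in a cone about the inner normal this function is comparable to $|p-x|^{1-n}$, which is not square integrable. ∎

## 3. Complex Angular Momentum

From now on $E=-\kappa^2$ lies in the band, with $\kappa>0$, and $k^2=\alpha^2-\kappa^2$. We write
$$r=|x'|,\qquad z=x_n,\qquad \rho=r^2,\qquad t=-\log r .$$
Our domains are $\Omega_H=\{z>H(\rho)\}$, and we put $H_r=2rH_\rho$ and $y=z-H(\rho)$. Hölder norms refer to the variable $\rho$.

### 3.1. The Profiles

A *base profile* is a function $H_0\in C^\infty[0,\infty)$ such that
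$$H_0=\sqrt{2-\rho}-1\ \ (\rho\le5/4),\qquad H_0\le0\ \ (\rho\ge1),\qquad H_0=0\ \ (\rho\ge4).$$
We use small constants $r_2\gg r_1\gg r_0\gg\varepsilon_0$, chosen in this order, and put $\rho_0=r_0^2$. The conditions imposed on them below involve only $n,\alpha,E$ and the spherical cap. They do not involve the moat $1<\rho<4$.

For $\sigma\in[1.1,1.2]$, an integer $s\ge2$ and a real function $h$, put
$$\hat h(\mu)=\int_0^\infty h\,\rho^{\mu-1}d\rho,\qquad \|h\|_s=\sup_{\operatorname{Re}\mu>-\sigma}\bigl|(\mu+3)^s\rho_0^{-\mu}\hat h(\mu)\bigr| .$$
By Mellin inversion, every holomorphic function on the half-plane which is real on the real axis, and for which this supremum is finite, is such a transform. The function $h$ vanishes for $\rho\ge\rho_0$, and
$$|(\rho\partial_\rho)^jh|\le C_j\|h\|_{j+2}\,(\rho/\rho_0)^\sigma . \tag{3.1}$$
A *profile* is a function $H=H_0+h$ with $\|h\|_8\le\varepsilon_0$. By (3.1), $H(|x'|^2)$ is of class $C^{2,1/5}$.

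### 3.2. The Function $F$

Let $Y_m$ be a spherical harmonic of degree $m$ on $S^{n-2}$ and let $\mu=m+\frac{n-3}2$. Off the axis, $u=r^{-(n-3)/2}v(r,z)Y_m$ solves (1.1) exactly when
$$Pv:=\Bigl(-\partial_r^2-\frac1r\partial_r-\partial_z^2+\frac{\mu^2}{r^2}+\kappa^2\Bigr)v=0\ \ (y>0),\qquad \partial_Nv=bv\ \ (y=0). \tag{3.2}$$
Here $\partial_N=H_r\partial_r-\partial_z$ and $b=\alpha\sqrt{1+H_r^2}+(n-3)H_\rho$. We now let $\mu$ be complex.

For $r>2$ write $v=v_{\rm s}(r)e^{-\alpha z}+v^\perp$, with $v^\perp$ orthogonal to $e^{-\alpha z}$ in $L^2(0,\infty)$. Then
$$v_{\rm s}''+v_{\rm s}'/r+(k^2-\mu^2/r^2)v_{\rm s}=0 .$$
Let $j_+$ be the Frobenius solution $r^\mu(1+O(\rho))$ of this equation, and $j_-$ the solution with the Cauchy data of $r^{-\mu}$ at $r=31$. Put $\mathcal W=r(j_+'j_--j_+j_-')$.

Let $|\mu|\to\infty$ in $\operatorname{Re}\mu\ge-2$. The power series gives $r^{-\mu}j_+=1+O(1/\mu)$, locally uniformly with all $\rho$-derivatives. The Volterra equation gives $r^\mu j_-=1+O(1/\mu)$ on $[2,31]$. Finally $\mathcal W=2\mu+O(1)$.

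We seek the solution of (3.2) which has finite energy near the axis, for which $v^\perp$ has finite energy, and for which
$$v_{\rm s}=j_++F_H(\mu)\,j_- . \tag{3.3}$$
This means that $rv_{\rm s}'+\mu v_{\rm s}=\mathcal W/j_-$ at $r=31$. If the surface component is discarded for $r>31$, the problem becomes $\mathfrak a(v,\varphi)=\frac{\mathcal W}{2\alpha j_-}\varphi_{\rm s}\big|_{r=31}$, where
$$\mathfrak a(v,\varphi)=\iint\Bigl(\nabla v\cdot\nabla\varphi+\Bigl(\frac{\mu^2}{r^2}+\kappa^2\Bigr)v\varphi\Bigr)r\,dr\,dz-\int_{y=0}bv\varphi\,r\,dr+\frac{\mu}{2\alpha}v_{\rm s}\varphi_{\rm s}\Big|_{r=31}.$$
The transverse Robin form is nonnegative on $v^\perp$. By the trace inequality, $\operatorname{Re}(\bar\mu\,\mathfrak a(v,\bar v))$ is therefore coercive for $\operatorname{Re}\mu\ge\mu_0$, where $\mu_0$ depends only on a bound for $H_\rho$. In that half-plane $F_H$ is thus holomorphic, real on the real axis, and $O(e^{C|\mu|})$.

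We put
$$w=r^{-\mu}v,\qquad \phi=w|_{y=0},\qquad w_{\rm in}=r^{-\mu}j_+e^{-\alpha z}.$$

**Lemma 3.1** (Variation of $F$). *Let $H+ug$ be a segment of profiles. For $\operatorname{Re}\mu\ge\mu_0$,*
$$\frac{d}{du}F_{H+ug}(\mu)=\frac{\alpha}{\mathcal W}\int g\,Q\,\rho^{\mu-1}d\rho, \tag{3.4}$$
*where, with all quantities taken at the current profile,*
$$Q=\frac{(\mu\phi+r\phi_r)^2}{1+H_r^2}+\mu^2\phi^2+c_1\phi\,(\mu\phi+r\phi_r)+c_2\phi^2 .$$
*Here $c_1=3-n+O(\rho)$ and $c_2=O(\rho)$ are smooth functions of $\rho$, $H_\rho$ and $\rho H_{\rho\rho}$.*

*Proof.* The form is symmetric and the right-hand side of the problem is independent of the profile. Hence $\frac{\mathcal W}{2\alpha}\dot F=-\dot{\mathfrak a}(v,v)$, which equals
$$\int_{y=0}\Bigl[g\bigl(\nabla v\cdot\nabla v+(\mu^2r^{-2}+\kappa^2)v^2+2bvv_z\bigr)+\dot b\,v^2\Bigr]r\,dr,\qquad \dot b=\Bigl(\frac{\alpha H_r}{\sqrt{1+H_r^2}}+\frac{n-3}{2r}\Bigr)g_r .$$
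With $\varphi=r^\mu\phi$, the boundary condition gives
$$\nabla v\cdot\nabla v=\frac{\varphi_r^2+b^2\varphi^2}{1+H_r^2},\qquad v_z=\frac{H_r\varphi_r-b\varphi}{1+H_r^2}.$$
Insert these and integrate the last term by parts. The axis contributes nothing, since $g=O(r^2)$ and finite energy implies $|v|+r|\nabla v|=O(r^{-1/2})$. ∎

**Lemma 3.2** (The moat delays the wave). *Suppose that $g$ is supported in $[0,\rho_0]\cup I$, and that $H_0\pm g\le-2\log(31/r_0)$ on the interval $I$. Then*
$$\limsup_{\mu\to+\infty}\mu^{-1}\log|F_{H_0+g}(\mu)-F_{H_0-g}(\mu)|\le\log\rho_0 .$$

*Proof.* Put $\psi=\max\{0,\ \log(31/\max(r,r_0)),\ -z/2\}$. Then $|\nabla\psi|\le1/r$ in the domain, because $z<0$ there only when $r\le2$.

Test the equation with $e^{2(1-\epsilon)\mu\psi}v$. This bounds the energy norm of $e^{(1-\epsilon)\mu\psi}v$ by $C_\epsilon\mu^C31^\mu$ for large $\mu$. On the boundary over $\operatorname{supp}g$ we have $\psi\ge\log(31/r_0)$. Elliptic estimates on balls of radius $r/\mu$ therefore give, at those points,
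$$|v|+r|\nabla v|\le C_\epsilon\,\mu^Cr^{-1/2}\,31^{\epsilon\mu}r_0^{(1-\epsilon)\mu}.$$
Integrate (3.4) over $-1\le u\le1$ and let $\epsilon\to0$. ∎

### 3.3. Layer Potentials

For points $p=(r,z)$, $q=(r',z')$ and $\ell\in\mathbb R$, put
$$X=\rho'-\rho,\qquad Z=z'-z,\qquad W=Z^2+\ell^2,\qquad M=\rho+\rho'+W .$$
Define $d\ge0$ by $\cosh d=M/(2rr')$. Set $J=2rr'\sinh d$ and $T=d+\log(r/r')\ge0$. Then
$$J^2=X^2+2W(\rho+\rho')+W^2,\qquad \rho'e^T=\tfrac12(M+J),\qquad J=\rho'e^T-\rho e^{-T}, \tag{3.5}$$
$$(\rho'-e^{-T}\rho)(e^T-1)=W. \tag{3.6}$$
The $T$-derivative of the left side of (3.6) is $J$.

The number $d$ is a distance in hyperbolic $3$-space, where the Green function is $e^{-\mu d}/(4\pi\sinh d)$. Its Fourier transform in $\ell$ gives the fundamental solution of $P$ for the measure $r'dr'dz'$:
$$G(p,q)=\frac1{2\pi}\int e^{i\kappa\ell-\mu d}\,\frac{d\ell}{J}.$$
For a density $f$ supported in $r\le31$, and with $q$ on the curve $y=0$, define
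$$Uf(p)=r^{-\mu}\int r'^{\mu}f\,(b-\partial_{N_q})G\;r'dr'=\frac1{4\pi}\iint e^{i\kappa\ell-\mu T}A\,f(\rho')\,d\rho'd\ell .$$
Differentiation gives, with $b$ and $H_\rho$ evaluated at $\rho'$,
$$A=\frac1J\Bigl[b+2H_\rho+2\Bigl(\mu+\frac MJ\Bigr)\frac{H_\rho(X-W)-Z}{J}\Bigr]. \tag{3.7}$$

Let $Kf$ be $-2$ times the direct value of this integral on the curve. By the classical jump relations, the upper and lower traces of $Uf$ are $\frac12(\pm f-Kf)$, and $(\partial_N-b)(r^\mu Uf)$ does not jump.

A smooth cut-off in $T$ splits $U=U^0+U^1$ and $K=K^0+K^1$, with $T\le4$ in the first parts and $T\ge3$ in the second.

**Lemma 3.3** (Continuation of the potentials). *The operators $U$ and $K$ continue to $\operatorname{Re}\mu>-\sigma$, with one pole, of rank one, at $\mu=-1$. For bounded $\operatorname{Re}\mu$ away from the pole, on bounded sets of $r$, and uniformly in $h$ and $\sigma$,*
$$\|Kf\|_{C^{2/5}}+\sup\langle z\rangle^2|Uf|\le C\langle\mu\rangle^C\|f\|_{C^{1/3}},\qquad \|K^0f\|_{C^{2/5}}\le C\langle\mu\rangle^C\|f\|_\infty .$$
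*For bounded $\mu$ in this region, $K$ is a locally Lipschitz function of $H_0\in C^8$ and of $h$ in the norm $\|\cdot\|_8$, uniformly in $\mu$.*

*Proof.* For large $M$, each integration by parts in $\ell$ gains a factor $\langle\mu\rangle M^{-1/2}$. This defines the integral at infinity. It also shows that the part $M\ge\langle\mu\rangle^4$ decreases rapidly in both $\mu$ and $|p|$.

Decompose the rest dyadically into pieces $M\approx\lambda$. The pieces with $\lambda\ge1$ are treated as below and cost only a power of $\langle\mu\rangle$. For $\lambda\le1$, rescale $\rho,\rho'$ by $\lambda$ and $\ell$ by $\lambda^{1/2}$.

Let $p$ lie on the curve. Then $|Z|\le C|X|$ and $|H_\rho X-Z|\le CX^2/\max(\rho,\rho')$. By (3.5), the last numerator in (3.7) is $O(J^2/M)$, so that
$$|A|\le C(1+|\mu|\tanh d)/J. \tag{3.8}$$
The rescaling therefore produces a factor $\lambda^{1/2}$.

*The part $T\le4$.* Here $\rho'\approx\lambda$. Up to powers of $\mu$, the rescaled kernel is $O((|X|+|\ell|)^{-1})$ and its $\rho$-derivative is $O((|X|+|\ell|)^{-2})$. It maps $L^\infty$ to $C^{1/2}$.

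*The part $T\ge3$.* The rescaled kernel is $(\rho'/\lambda)^\mu(e_1+h_\rho(\rho')e_2)$. The $e_i$ are Lipschitz in $\rho/\lambda$ with values in Lipschitz functions of $\rho'/\lambda$, with polynomial bounds in $\mu$. Subtract from $e_if$ its value at $\rho'=0$. The remainder converges absolutely, since $\frac43-\sigma>\frac18$. The subtracted terms are multiples of $f(0)$, with coefficients $(\mu+1)^{-1}$ and
$$\lambda^{-\mu-1}\int_0^{C\lambda}\rho^\mu h_\rho\,d\rho=-\lambda^{-\mu-1}\Bigl(\mu\hat h(\mu)+\int_{C\lambda}^\infty\rho^\mu h_\rho\,d\rho\Bigr). \tag{3.9}$$
By (3.1) this is uniformly bounded. Use the left side for $\operatorname{Re}\mu\ge-1$ and the right side otherwise.

In the original variables each piece of $Kf$ has $C^\beta$ norm $O(\langle\mu\rangle^C\lambda^{1/2-\beta})$ for $\beta\le\frac12$. These norms are summable for $\beta=\frac25$.

Off the curve, $A$ has the additional term $O(\langle\mu\rangle M|y|/J^3)$, where $|y|\le C\lambda^{1/2}$. On the boundedly many pieces with $\lambda\approx\rho$ it is dominated by a Poisson kernel. On the others it contributes $O(\langle\mu\rangle^C|y|\lambda^{-1/2})$, which is summable.

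The same estimates apply to the derivative of the kernel of $K$ with respect to the profile. ∎

### 3.4. Meromorphic Continuation

Let $\chi(r)$ equal $1$ near $[0,30]$ and $0$ for $r\ge31$. For $\operatorname{Re}\mu\ge\mu_0$, Green's formula gives, with $V=r^{-\mu}G([P,\chi]v)$,
$$\mathbf 1_{y>0}\,\chi w=U(\chi\phi)+V,\qquad (I+K)(\chi\phi)=2V|_{y=0}. \tag{3.10}$$

For $r'<r$, the Green function of the flat problem is
$$G(p,q)+G((r,-z),q)-2\alpha\int_0^\infty e^{-\alpha u}G((r,u-z),q)\,du+\frac{2\alpha}{\mathcal W}e^{-\alpha(z+z')}j_-(r)j_+(r').$$
Integration by parts in $u$ and $z$ shows that the sum of the first three terms satisfies the Robin condition and has no surface component. For $r\ge4$ the image singularity lies under the flat part of the boundary, so this function may be used in Green's formula on $\Omega_H$.

Let $\phi^\circ$ be $\phi$ cut off smoothly between $r=2$ and $r=3$. We obtain, for $r\ge4$,
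$$w-w_{\rm in}=U\phi^\circ(r,z)+U\phi^\circ(r,-z)-2\alpha\int_0^\infty e^{-\alpha u}U\phi^\circ(r,u-z)\,du+Fr^{-\mu}j_-e^{-\alpha z}, \tag{3.11}$$
$$F=\frac{2\alpha}{\mathcal W}\int_{y=0}r^\mu\phi^\circ\,(b-\partial_N)(j_+e^{-\alpha z})\,r\,dr. \tag{3.12}$$
The last integral has the form $\int\rho^\mu(e_1+h_\rho e_2)\phi^\circ d\rho$, and is continued as in Lemma 3.3.

**Proposition 3.4** (The Fredholm equation). *The trace $\phi$ solves an equation $(I+\mathcal K_H(\mu))\phi=\phi_{\rm in}(\mu)$ in $C^{1/3}(r\le30)$. The operator $\mathcal K_H$ is compact and meromorphic in $\operatorname{Re}\mu>-\sigma$, and its poles have finite rank and do not depend on $H$. Both sides depend on $H$ as in Lemma 3.3. The functions $\phi$, $w$ and $F_H$ continue meromorphically to this half-plane, and (3.2), (3.3) and (3.10)–(3.12) persist.*

*Proof.* In the second equation of (3.10), use (3.11) to express $v$ inside $V$. By a partition of unity, do the same for $\phi$ on $r\ge29$ inside $K$. This gives the equation, and Lemma 3.3 gives its properties. The poles are at $-1$ and at the zeros of $\mathcal W$.

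As $\mu\to+\infty$, the operator $\mathcal K_H$ tends to $0$ for the norm $\sup r^{\mu+1}|\phi|$. Indeed, by (3.8) the kernel of $K$ for this norm is $O(e^{-\mu d/3}/J)$, whose integral is $O(1/\mu)$. The other terms contain a factor $(3/29)^\mu$. So $I+\mathcal K_H$ is invertible for large real $\mu$, and its solution is the trace of the variational solution.

The meromorphic Fredholm theorem now continues $\phi$. Formulas (3.10)–(3.12) continue $w$ and $F_H$, and the identities persist by analyticity. ∎

Interpolation with elliptic regularity gives $r\phi_r=O(\rho^{1/6})$. Hence
$$Q=Q(0)+O(\rho^{1/6}),\qquad Q(0)=\mu(2\mu-n+3)\,\phi(0)^2. \tag{3.13}$$
In particular the integrated form of (3.4) continues to any connected region which meets $\operatorname{Re}\mu>\mu_0$ and in which the profiles of the segment have no poles.

## 4. Large Imaginary Angular Momentum

We fix a base profile $H_0$ and work in the strip $\Sigma=\{-\sigma<\operatorname{Re}\mu<\mu_0+1\}$. By conjugation we may assume $\Lambda:=\operatorname{Im}\mu>0$. We show that almost nothing returns to infinity, and that the field on the summit is asymptotically twice the incident field.

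### 4.1. Sequences and Slow Densities

Let $0\le\delta<1$. A sequence of triples $(\sigma,\mu,h)$ is *$\delta$-admissible* if $\mu\in\Sigma$, $\Lambda\to\infty$, $\|h\|_8\le\varepsilon_0$, and for each $s\ge8$ we eventually have
$$\|h\|_s\le C_s\Lambda^{\delta(s-8)}.$$
We omit the index of the sequence and pass to subsequences freely.

At each $\mu$ we replace $(1,w)$ by its leading Laurent coefficient $(c,w)$, normalized by $|c|+\|\phi\|_{C^{1/3}}=1$. All identities then hold with $cw_{\rm in}$ in place of $w_{\rm in}$, and $F$ denotes the integral (3.12). If $c\ne0$, there is no pole at $\mu$.

We use three terms for sequences of functions of $(t,y)$, or of $t$ alone.

- A sequence is *tame* if each derivative $\partial_t^i(r\partial_y)^l$ is eventually $O(\Lambda^{C_{il}}\langle y\rangle^{-2})$.
- A tame sequence is *negligible* if it is $O(\Lambda^{-\infty})$ on $r\ge\Lambda^{-N}$ for every $N$. By interpolation, so are its derivatives.
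- A tame sequence $f$ is *$\gamma$-slow* on a range of $t$ if
$$\int e^{-i\Lambda\omega t}\vartheta(t-t_0)f\,dt=O(\Lambda^{-\infty})$$
for each $\vartheta\in C_c^\infty$ and each $N$. This is required uniformly in $y$, in $\omega\ge\gamma$, and in those $t_0\le N\log\Lambda$ for which the cut-off is supported in the range.

By Lemma 3.3 and elliptic estimates on balls of radius $r/\Lambda$, the sequence $w$ is tame on bounded sets of $r$. A *density* will mean a tame sequence, supported in $r\le31$ and polynomially bounded in $C^{1/3}$. For the same reason its potential is tame on each side of the curve.

**Lemma 4.1** (The deep tail). *Let $\chi_*$ be a smooth cut-off to $\rho\lesssim\rho_*$, where $\rho_*\approx\Lambda^{-N}$. Eventually,*
$$\|K(\chi_*f)\|_{C^{1/3}}+\sup_{\rho\ge\sqrt{\rho_*}}|U(\chi_*f)|\le\Lambda^C\rho_*^{1/16}\|f\|_{C^{1/3}},$$
*with $C$ independent of $N$. The contribution of $\chi_*f$ to (3.12) obeys the same bound.*

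*Proof.* Return to the proof of Lemma 3.3. The pieces $\lambda\lesssim\rho_*$ contribute $\Lambda^C\rho_*^{1/6}$ to the first norm and nothing to the second. In the other pieces $T\ge4$, and the absolutely convergent remainder gains $(\rho_*/\lambda)^{1/8}$. The subtracted terms are polynomial multiples of
$$\int\chi_*\rho^\mu\,d\rho\qquad\text{and}\qquad \mu\hat h(\mu)+\int(1-\chi_*)\rho^\mu h_\rho\,d\rho ,$$
the first being understood by analytic continuation. Both are $O(\Lambda^{-\infty})$, by admissibility and integration by parts. ∎

**Lemma 4.2** (Slow densities). *Let $f$ be a density, let $0<\gamma\le\frac12$ and let $\epsilon>0$.*

*(a) Suppose that $f$ is $\gamma$-slow, and negligible near the set $|H_r|\ge\frac32$. Then $U^1f$ is negligible, and so is (3.12) with $f$ in place of $\phi^\circ$. In particular, if $f$ is supported in $r\le r_*$, then $Uf$ is negligible for $r\ge8r_*$.*

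*(b) Suppose that $f$ is $\gamma$-slow and supported in $r\le r_*\le r_2$, where $C_0r_*^2\le\epsilon$ and $C_0$ depends only on the cap. Then $Uf$, on either side, and $Kf$ are $(\gamma+\epsilon)$-slow.*

*(c) If $f$ is supported in $r\ge r_*\ge\Lambda^{-N}$, then $Uf$ and $Kf$ are $\epsilon$-slow on $r\le c_\epsilon r_*$, for some $c_\epsilon>0$. Likewise $V$ is $\epsilon$-slow on $r\le c_\epsilon$.*

*Proof.* A slow density on $t'\le N\log\Lambda$ splits into $O(\log\Lambda)$ pieces of unit length. Up to a negligible error, each piece is a cut-off times a superposition of waves $e^{i\Lambda\omega't'}$ with $\omega'\le\gamma$. Each integration by parts below gains $\Lambda^{\delta-1}$.

(a) Lemma 4.1 removes the part $t'\ge N\log\Lambda$, with $N$ arbitrarily large. By (3.6),
$$J\,\partial_{t'}T=2\rho'(e^T-1)-2r'H_rZ .$$
We also have $Z^2\le\rho'e^T$ and $\rho'(e^T-1)\le J\le\rho'e^T$. Hence, for $T\ge3$ and $|H_r|\le\frac32$,
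$$\partial_{t'}T\ge2(1-e^{-T})-\frac{2|H_r|e^{-T/2}}{1-e^{-T}}\ge1 .$$
So the phase $T-\omega't'$ is not stationary, and we integrate by parts in $t'$. In (3.12) the phase is $(2-\omega')t'$. Finally, $r\ge8r'$ implies $T>4$.

(b) By (a) we need only consider $U^0$. Let $\mathcal D=\partial_t+\partial_{t'}$, with $y$ and $\ell$ fixed. Then $\mathcal DZ=O(X)$, and (3.6) gives
$$J\,\mathcal DT=2W+2Z\,\mathcal DZ\ge-\tfrac12(\mathcal DZ)^2 .$$
Thus $\mathcal DT\ge-C|X|\ge-\epsilon/2$. For $\omega\ge\gamma+\epsilon$, the phase $\omega t-\omega't'+T$ has $\mathcal D$-derivative at least $\epsilon/2$.

The field $\mathcal D$ is tangent to the diagonal. By (3.5), $\mathcal D^iJ=O(J)$ and $\mathcal D^iT=O(1)$, and $\mathcal D^iA$ obeys the bounds found for $A$ in Lemma 3.3. All three statements hold up to a factor $\Lambda^{\delta(i-1)}$. We integrate by parts with $\mathcal D$. The claim for $Kf$ follows from the jump relations.

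(c) For $\rho\le\rho'/2$, (3.6) gives $|\partial_tT|\le C\rho(1+|Z|)/J\le C\rho/\rho'$. We integrate by parts in $t$. ∎

### 4.2. Absence of Backscattering

We use the theorem of Melrose and Sjöstrand [MS] in the following form. For a solution of a wave equation with smooth coefficients, smooth boundary and a Robin condition, the wave front set up to the boundary is a union of maximal generalized bicharacteristics. These are defined in [Hö, §24.3]. They follow the Hamilton flow in the interior. At the boundary, by reflection or gliding, their momentum receives only nonnegative multiples of the inward conormal.

**Proposition 4.3** (No backscattering). *Along a subsequence of any $\delta$-admissible sequence, the following hold.*

*(a) The trace $\phi$ is $\frac14$-slow. The number $F$ is $O(\Lambda^{-\infty})$, and $w-cw_{\rm in}$ is negligible on bounded sets of $r\ge25$.*

*(b) Over $r>r_0$, the trace $\phi$ is microlocally negligible except at $\omega=0$ over the set $\{H_0\ge0\}$. On compact subsets of $r_0<r<1$ it equals $c\phi_0$ up to a negligible error, with $\phi_0$ bounded in $C^\infty$.*

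*(c) If $c=O(\Lambda^{-\infty})$, then $\phi$ is negligible on compact subsets of $r>r_0$.*

*Proof.* *Step 1: very near the axis.* By Lemma 4.1, fix $N_0$ such that $K\chi_*$ has norm at most $\Lambda^{-1}$ on $C^{1/3}$ whenever $\rho_*\approx\Lambda^{-2N_0}$. Given $l$, take cut-offs $\chi_0,\dots,\chi_{l+1}$ of this kind, whose radii decrease by a large fixed ratio. By (3.10),
$$\phi=g_i-K\chi_i\phi,\qquad g_i=2V-K(\chi-\chi_i)\phi .$$
Lemma 4.2(c) shows that $\chi_{i+1}g_i$ is $\frac1{100}$-slow.

Substitute these equations into one another. Then $\chi_{l+1}\phi$ is a finite sum of $\frac1{20}$-slow terms, by Lemma 4.2(b), plus the remainder
$$\pm\chi_{l+1}K\chi_l\cdots K\chi_0\phi=O(\Lambda^{-l}).$$
Since $l$ is arbitrary, $\phi$ is $\frac1{20}$-slow on $r\le\Lambda^{-N_0-1}$. By (3.10) and Lemma 4.2(b),(c), the function $w$ is $\frac1{15}$-slow on $r\le\Lambda^{-N_0-2}$.

*Step 2: along the summit.* Put $\hbar=1/\Lambda$, $\xi=i\hbar\partial_t$, $\eta=i\hbar r\partial_y$ and $\theta=H_r$. We work in $L^2(dt\,dy)$, with $\|v\|_{\rm e}^2=\|v\|^2+\|\xi v\|^2+\|\eta v\|^2$. The weak form of (3.2) is
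$$\begin{aligned}&\langle(\xi+\theta\eta)v,(\xi+\theta\eta)\varphi\rangle+\langle\eta v,\eta\varphi\rangle-\langle v,\varphi\rangle\\&\qquad=-\hbar^2\langle(\mu^2+\Lambda^2+\kappa^2\rho)v,\varphi\rangle+\hbar^2\int_{y=0}\rho\,b\,v\bar\varphi\,dt .\end{aligned} \tag{4.1}$$
By the trace inequality, the right side is $O(\hbar)\|v\|_{\rm e}\|\varphi\|_{\rm e}$. The frequency $\omega$ of $w$ corresponds to the frequency $\xi=1-\omega$ of $v$.

We use semiclassical Weyl operators in $t$ alone [Z, Chapter 4]. A quadratic polynomial in $\eta$ is read as a quadratic form in $(v,\eta v)$. The symbol of (4.1) and its Hamilton flow are
$$\mathfrak p=(\xi+\theta\eta)^2+\eta^2-1,\qquad \dot t=\xi+\theta\eta,\qquad \dot\xi=\eta^2-(\theta_t-\theta)\eta(\xi+\theta\eta).$$
On $r\le r_2$ we have $|\theta|+|\theta_t|\le Cr_2$. Thus $\mathfrak p$ is positive definite for $\xi\le-1-10^{-4}$. The real part of (4.1) and Gårding's inequality, iterated, show that $v$ is microlocally negligible there.

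For the remaining frequencies, note that for $0\le\beta\le\frac1{100}$,
$$\dot\xi-\beta\dot t-\tfrac12\mathfrak p=\tfrac12\eta^2+\tfrac12(1-\xi^2)-\beta\xi+O(r_2)(1+\eta^2). \tag{4.2}$$
This is positive definite if $\beta=\frac1{100}$ and $-1.002\le\xi\le0.9$. It is also positive definite for all these $\beta$ if $-0.5\le\xi\le0.9$.

Let $\psi(t)$ increase from $-2$ at $r=r_2$ to the constant value $0.85$ on $r\le3r_1$. We require $\psi'\le\frac1{100}$, with equality while $\psi\le0$. This is possible since $r_1\ll r_2$. Put
$$\mathsf a=e^{\lambda(t-100\xi)}\,\vartheta_1(\psi(t)-\xi)\,\vartheta_2(\xi)\,\vartheta_3(t).$$
Here $\vartheta_1$ increases from $0$ to $1$ on $[0,0.01]$, and $\vartheta_1\vartheta_1'$ has a smooth square root. The function $\vartheta_2$ increases from $0$ to $1$ on $[-1.001,-1.0005]$, and $\vartheta_3$ cuts off at $t=(N_0+3)\log\Lambda$. We already know that $v$ is negligible on the parts of $\operatorname{supp}\mathsf a$ where $\vartheta_2'$ or $\vartheta_3'$ is nonzero. Apart from terms supported there,
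$$-\tfrac12(\mathsf a^2)^{\textstyle\cdot}=100\lambda\,\mathsf a^2\bigl(\dot\xi-\tfrac1{100}\dot t\bigr)+\mathsf b^2(\dot\xi-\psi'\dot t),$$
where $\mathsf b$ is supported in $0\le\psi-\xi\le0.01$. By (4.2), both brackets are positive definite modulo $\mathfrak p$.

Take $\varphi=\operatorname{Op}(\mathsf a)^2v$ in (4.1), take imaginary parts, and divide by $\hbar$. Let $\tilde{\mathsf a}$ be $\mathsf a$ with its three cut-offs slightly enlarged. The errors of the calculus are $O(\hbar^{1-\delta})\|\operatorname{Op}(\tilde{\mathsf a})v\|_{\rm e}^2$. By (4.1), so are the contributions of $\mathsf a^2\mathfrak p$ and $\mathsf b^2\mathfrak p$. Gårding's inequality gives
$$(c_0\lambda-C)\|\operatorname{Op}(\mathsf a)v\|_{\rm e}^2\le C_\lambda\hbar^{1-\delta}\|\operatorname{Op}(\tilde{\mathsf a})v\|_{\rm e}^2+O(\hbar^\infty),$$
with $c_0>0$ and $C$ independent of $\lambda$.

Fix $\lambda>C/c_0$. Since $t=O(\log\Lambda)$, the weight is bounded by a fixed power of $\Lambda$, and hence so is the right side. Iteration with nested cut-offs and the same $\lambda$ gives $\operatorname{Op}(\mathsf a)v=O(\hbar^\infty)$. Therefore $w$ is $\frac14$-slow on $r\le2r_1$.

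*Step 3: the rays.* On $r>r_0$ the boundary is smooth and independent of the sequence. Along a lacunary subsequence, $\sum e^{\mu\tau}v$ is a distribution solution of a wave equation in the time $\tau$. Its wave front set consists of the points at which $v$ is not microlocally negligible. The theorem of Melrose and Sjöstrand applies to it.

In the coordinates $(t,z)$, with momenta $(\xi,\zeta)$, the interior rays satisfy
$$\xi^2+r^2\zeta^2=1,\qquad \dot t=\xi,\qquad \dot z=r^2\zeta,\qquad \dot\xi=1-\xi^2,\qquad \dot\zeta=0 .$$
They are horizontal lines and semicircles centred on the axis. Since the boundary is a graph, $\zeta$ is nondecreasing along every generalized ray, and
$$d\xi=(1-\xi^2)\,d\tau+O(d\zeta).$$

Follow a ray of the wave front set backwards. By Step 2 we have $\dot t>0$ whenever $r\le2r_1$, so the ray stays away from $r=r_0$. Then $\zeta$ is bounded and has finite variation. It follows that $\int(1-\xi^2)\,d\tau<\infty$, and that $\xi\to\pm1$ as $\tau\to-\infty$. The limit $-1$ would lead to the axis. Hence $r\to\infty$ and $\zeta\to0$. Over the flat part $|\zeta|$ is constant, so the ray arrives horizontally, at a height $z\ge0$.

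A ray arriving at height $z>0$ passes over the moat. The ray at height $0$ also stays horizontal until $r=1$. Indeed, once $\zeta>0$ it has $z>0$, and then $\zeta$ is constant. So $\zeta$ could become positive only by a jump. That requires $H_r\ne0$ at a zero of $H_0$, which occurs only at $r=1$.

The cap is an arc of a semicircle centred on the axis. A horizontal ray which meets it does so transversally and is reflected upwards. It never meets the boundary again, since two such semicircles cross at most once. At every boundary point of the wave front set, the tangential frequency is therefore that of $r^\mu$. This is the first assertion of (b).

*Step 4: conclusion.* By Steps 2 and 3, $\phi$ is $\frac14$-slow everywhere. It is negligible near $|H_r|\ge\frac32$, because $H_0<0$ there. Lemma 4.2(a), (3.11) and (3.12) give (a).

If $c$ is negligible, (a) removes the incoming rays from the wave front set, which is then empty. This gives (c).

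In general, near a point of the cap with $r_0<r<1$, geometric optics gives a reflected wave $v_{\rm re}$ for the transversally incident wave $r^\mu w_{\rm in}$. Its trace is $r^\mu$ times a classical symbol. By (a), the difference $v-c(r^\mu w_{\rm in}+v_{\rm re})$ is negligible on the incoming rays, hence near that point. This proves the rest of (b). ∎

### 4.3. The Field on the Summit

In this subsection $\delta=0$. Let $C_b^\infty$ denote the functions all of whose $t$-derivatives are bounded. The next lemma is where we use that $H_\rho(0)\ne0$.

**Lemma 4.4** (The near part is small). *Let $f$ be bounded in $C_b^\infty$ and supported in $r\le r_2$. Then $K^0f=O(\Lambda^{-1/10})$ in $C_b^\infty(r\le r_2)$. If moreover $f=O(\Lambda^{-\infty})$ for $r\ge r_*$, with $r_*$ fixed, then $K^0f=O(\Lambda^{-\infty})$ for $r\ge r_*+\epsilon$, for every $\epsilon>0$.*

*Proof.* On the support of the kernel, $M\le C\rho'$. Use the commuting fields $\mathcal D=\partial_t+\partial_{t'}$ and $\mathcal V=X\partial_{\rho'}+\ell\partial_\ell$. Call a function $e$ *good* if $|\mathcal V^i\mathcal D^le|\le C_{il}|e|$ for all $i,l$.

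The functions $\rho,\rho',X,\ell$ are good. So is
$$Z=X\int_0^1H_\rho(\rho+uX)\,du,$$
because $H_\rho$ is close to a nonzero constant and (3.1) holds. Hence $W$ and $J$ are good. So is $J-X$, which for $X>0$ we write as $(J^2-X^2)/(J+X)$. Since $e^T-1=(W+J-X)/(2\rho')$, the phase $T$ is good.

As $H_\rho$ is nearly constant, $\mathcal VW\ge\frac32W$. Applying $\mathcal V$ to (3.6), we get
$$J\,\mathcal VT=\mathcal VW-X(e^T-1)\ge(e^T-1)\Bigl[\tfrac12(\rho'-e^{-T}\rho)+\rho(1-e^{-T})\Bigr]\ge c_0TJ .$$
The last step uses $J=e^T(\rho'-e^{-T}\rho)+\rho(1-e^{-T})$.

A derivative $\partial_t$ of $K^0f$ becomes $\mathcal D$ under the integral, and costs a factor $1+\Lambda T$. The operator
$$\frac{1-\bar\mu(\mathcal VT)\mathcal V}{1+|\mu\,\mathcal VT|^2}$$
reproduces $e^{-\mu T}$. Integration by parts with it gains any power of $(1+\Lambda T)^{-1}$.

Since $|Z|\ge c_0|X|$, (3.5) and (3.6) give $J^2\le CW\le CJT$. In particular $J\le CT$. Taylor's formula and (3.1) give
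$$H_\rho(\rho')X-Z=X^2\int_0^1uH_{\rho\rho}(\rho+uX)\,du=O(X^2\rho'^{\,\sigma-2})=O(J^\sigma),$$
with the same bound for all $\mathcal V,\mathcal D$-derivatives. By (3.7),
$$|\mathcal V^i\mathcal D^lA|\le C(1+\Lambda T^{\sigma-1})/J .$$

The set where $T\le\tau$ and $J\approx\lambda$ satisfies $|X|\lesssim\lambda$ and $\ell^2\lesssim\lambda\tau$, and it is empty unless $\lambda\lesssim\tau$. Summing over dyadic $\lambda$ gives $\iint_{T\le\tau}J^{-1}d\rho'd\ell\le C\tau$. Therefore, for large $N$,
$$\iint(1+\Lambda T)^{-N}(1+\Lambda T^{\sigma-1})\,\frac{d\rho'd\ell}{J}\le C\Lambda^{1-\sigma}\le C\Lambda^{-1/10}.$$
The last assertion follows from $T\ge\log(\rho/\rho')$. ∎

**Proposition 4.5** (Illumination). *Along a subsequence of any $0$-admissible sequence, $|c|\ge\Lambda^{-C}$. Moreover, $e=\phi/c-2e^{-\alpha H}$ satisfies, for every $i\ge0$,*
$$|e(0)|+\int_{r\le r_0}|\partial_t^i(e-e(0))|\,dt\longrightarrow0 .$$
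*Here $e(0)$ is the value at $\rho=0$.*

*Proof.* *Step 1: the local equation.* Let $\chi_1$ equal $1$ for $r\le r_1/2$ and $0$ for $r\ge r_1$. Put $f=(I+K)(\chi_1\phi)$. By Lemma 4.2(a), $f$ is negligible for $r\ge8r_1$. For $r\le9r_1$ we use
$$f=2V-(I+K)\bigl((\chi-\chi_1)\phi\bigr).$$
Proposition 4.3(a), and (3.10) for the flat boundary, give
$$V=c\,w_{\rm in}-c\,U_{\rm flat}(\chi w_{\rm in})$$
up to a negligible error.

We claim that the flat potential is negligible here, as is the contribution of the part $r'\ge r_2/2$ of $\chi\phi$. For $T\ge3$ this is Lemma 4.2(a), whose proof also covers the flat boundary. For $T\le4$ the densities have only the frequency $\omega'=0$, so it suffices to show that $T$ is not stationary in $(\rho',\ell)$.

At $\rho=0$ we have $e^T=1+W/\rho'$. A stationary point requires $\ell=0$ and $Z(2\rho'H_\rho-Z)=0$. At a horizontal point of height $0$ we have $H_\rho=0\ne Z$. On the cap, concavity gives $\rho'H_\rho\le Z<0$. By Proposition 4.3(b) these are the only cases. There is thus no stationary point at $\rho=0$, and by continuity there is none for $r\le9r_1$.

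The remaining part of $(\chi-\chi_1)\phi$ is $c$ times a sequence bounded in $C^\infty$, up to a negligible error. Lemmas 4.2(a) and 4.4 apply to it. We conclude that $f=cf_0$ up to a negligible error. Here $f_0$ is a density, bounded in $C_b^\infty$ and supported in $r\le9r_1$, and
$$f_0=2e^{-\alpha H}+O(\Lambda^{-1/10})\quad\text{in }C_b^\infty(r\le r_0).$$

*Step 2: an approximate solution.* Let $\chi_2$ cut off between $10r_1$ and $11r_1$. By Lemma 4.4 we can form an asymptotic sum
$$\phi_1\sim\sum_{j\ge0}(-\chi_2K^0)^jf_0,$$
by letting the number of terms grow slowly. It is a density, by the bound for $K^0$ in Lemma 3.3. Lemmas 4.2(a) and 4.4 show that $(I+K)\phi_1-f_0$ is negligible for $r\le r_2$. Hence $\phi_2=\chi_1\phi-c\phi_1$ is $\frac14$-slow, and $(I+K)\phi_2$ is negligible.

*Step 3: the error is negligible.* By Lemma 4.2, $U\phi_2$ is $\frac12$-slow on both sides of the curve and negligible for $r\ge88r_1$. Its lower trace $-\frac12(I+K)\phi_2$ is negligible.

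Let $\vartheta$ cut off between $88r_1$ and $r_2$, and put $u=\vartheta e^{-4t}r^\mu U\phi_2$. Below the curve, test the equation for $r^\mu U\phi_2$ with $\vartheta e^{-4t}u$, as in (4.1). The boundary term and the terms containing $\vartheta'$ are $O(\hbar^\infty)$. The region $r\le\Lambda^{-N}$ is harmless because of the weight.

The real part gives $\|\eta u\|\le2\|u\|+O(\hbar^\infty)$. The imaginary part gives
$$4\operatorname{Re}\langle(\xi+\theta\eta)u,u\rangle=-\operatorname{Re}\mu\,\|u\|^2+O(\hbar^\infty)\le\tfrac65\|u\|^2+O(\hbar^\infty).$$
By slowness and the smallness of $\theta$, the left side is at least $\frac43\|u\|^2-O(\hbar^\infty)$. So $U\phi_2$ is negligible below the curve.

By the jump relations, the Robin data of $r^\mu U\phi_2$ from above are then negligible. The same computation applies above the curve, where the boundary term is real up to $O(\hbar^\infty)$. Both traces are therefore negligible, and so is their difference $\phi_2$. Since $\phi_2$ is polynomially bounded in $C^{1/3}$, it is $O(\Lambda^{-\infty})$ uniformly up to $\rho=0$.

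*Step 4: conclusion.* Suppose that $c=O(\Lambda^{-\infty})$. By Step 3 and Proposition 4.3(c), $\phi=O(\Lambda^{-\infty})$ uniformly. By (3.10), $\phi$ is polynomially bounded in $C^{2/5}$. It therefore tends to $0$ in $C^{1/3}$, contrary to the normalization. Hence $|c|\ge\Lambda^{-C}$ along a subsequence.

Now $e(0)$ is $O(\Lambda^{-1/10})$, and so is each $\partial_t^ie$ on $\Lambda^{-N}\le r\le r_0$. Interpolation gives $\partial_t^i(e-e(0))=O(\Lambda^{C_i}\rho^{1/6})$ everywhere. Taking $N$ large, we see that the integral is $O(\Lambda^{-1/10}\log\Lambda)$. ∎

We return to the normalization $c=1$ and put $\Theta_\infty=4\alpha e^{-2\alpha(\sqrt2-1)}$.

**Corollary 4.6** (Uniform form). *For each base profile, the following holds for all sufficiently large integers $s$. Let $\sigma\in[1.1,1.2]$, $\|h\|_s\le1/s$, $\mu\in\Sigma$ and $|\mu|>s$. Then $\phi$ has no pole at $\mu$, $\|\phi\|_{C^{1/3}}\le|\mu|^s$, and there is a complex measure $\mathsf m$ with*
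$$\frac{\alpha Q}{\mathcal W}=\Theta_\infty\mu\Bigl(1+\int\rho^{i\xi}\,d\mathsf m(\xi)\Bigr)\quad(0<\rho\le\rho_0),\qquad \int\langle\xi\rangle\,d|\mathsf m|\le\frac1{20}. \tag{4.3}$$

*Proof.* Counterexamples with $s\to\infty$ would form a $0$-admissible sequence. Proposition 4.5 gives the first two assertions along a subsequence. It also shows that
$$Q/\mu^2-4e^{-2\alpha H}\bigl(1+(1+H_r^2)^{-1}\bigr)\longrightarrow0$$
in the norm $|e(0)|+\|e-e(0)\|_{W^{3,1}(dt)}$ on $r\le r_0$. In this norm the subtracted function is within $C(\rho_0+\varepsilon_0)$ of $8e^{-2\alpha H(0)}$. A function in $W^{3,1}$ of a half-line has an extension whose Fourier transform is $O(\langle\xi\rangle^{-3})$ times its norm. Since $r_0$ and $\varepsilon_0$ are small and $\mathcal W\sim2\mu$, (4.3) also holds along the subsequence. This is a contradiction. ∎

## 5. Non-Uniqueness on the Surface Band

We first choose a base profile near which the preceding estimates are uniform. We then solve $F_{H_0+g}=F_{H_0-g}$ with $g\ne0$.

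### 5.1. Choice of the Base Profile

Fix a compact interval $I\subset(5/4,4)$ with nonempty interior. Let $C_I^\infty$ be the Fréchet space of real smooth functions supported in $I$.

**Lemma 5.1** (No trapped mode). *There is a base profile $H_*$, with $H_*<-2\log(31/r_0)$ on $I$, such that $E$ is not an eigenvalue on $\Omega_H$ for any profile $H$ which is $C^1$-close to $H_*$.*

*Proof.* Restrict the Robin form on $\Omega_H$ to functions whose surface component vanishes for $r\ge3$. The resulting operator has no essential spectrum below $0$. By Rellich's theorem in $\mathbb R^{n-1}$, an $L^2$ solution of (1.1) has zero surface component for $r>2$. It is therefore an eigenfunction of the restricted operator. It suffices to put $E$ in the resolvent set of that operator, which is a $C^1$-open condition.

Take a sufficiently deep base profile whose moat has a ridge so sharp that $E+\alpha^2+\alpha\operatorname{div}\nu<0$ on it. Move the boundary on this ridge with a rotationally symmetric normal velocity $\mathsf v\ge0$, $\mathsf v\not\equiv0$. By Hadamard's formula, each analytic eigenvalue branch through $E$ has derivative
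$$\int\bigl(|\nabla_{\rm tan}u|^2-(E+\alpha^2+\alpha\operatorname{div}\nu)|u|^2\bigr)\mathsf v\,dS,$$
where $u$ is a normalized eigenfunction. This is positive, since $u$ cannot have zero Cauchy data on an open piece of the boundary. A small displacement therefore removes all branches from $E$. ∎

Let $\mathcal U$ be a small open neighbourhood of $H_*$ in $H_*+C_I^\infty$. We take $\mu_0$ uniform on $\mathcal U$.

**Proposition 5.2** (Asymptotic linearity). *There are an integer $s\ge9$, a number $\varepsilon_*>0$ and a nonempty open set $\mathcal U'\subset\mathcal U$ with the following properties. Corollary 4.6 holds with this $s$ for all $H_0\in\mathcal U'$. With $\varpi(\mu)=(\mu+3)^s\rho_0^{-\mu}$,*
$$|\varpi(\mu)|\,\Bigl|\frac{F_{H_0+h}(\mu)}{\Theta_\infty\mu}-\hat h(\mu)\Bigr|\le\frac{\|h\|_s}{20}+o(1) \tag{5.1}$$
*as $|\mu|\to\infty$ in $\Sigma$, uniformly in $\sigma$, in $H_0\in\mathcal U'$ and in $\|h\|_s\le\varepsilon_*$.*

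*Proof.* *Step 1: the choice of $s$.* By Proposition 3.4, $\phi$ depends continuously on $H_0$ for $\mu$ outside a discrete set. By Cauchy's formula and weak compactness of the measures, the set of $H_0\in\mathcal U$ satisfying Corollary 4.6 with a given $s$ is closed. Baire's theorem gives one large $s$ which works on a nonempty open set.

*Step 2: low frequencies of $h$.* Put $\delta=1-\frac1{2s}$. Choose a real $\varphi\in C_c^\infty(0,1)$ whose Laplace transform satisfies $\tilde\varphi(\zeta)=1+O(\zeta^s)$ at $0$. For $\Lambda\ge1$ define $h_\Lambda$ by
$$\hat h_\Lambda(\mu)=\tilde\varphi(\Lambda^{-\delta}\mu)\,\hat h(\mu).$$
Then $\|h_\Lambda\|_{s'}\le C_{s'}\Lambda^{\delta(s'-s)}\|h\|_s$ for $s'\ge s$. Choose $\varepsilon_*$ so that the segment from $h_\Lambda$ to $h$ lies in the ball of Corollary 4.6.

We claim that, for large $\Lambda$,
$$|F_{H_0+h_\Lambda}(\mu)|\le|\mu|^{-s}\qquad(\mu\in\Sigma,\ \Lambda<|\mu|<2\Lambda),$$
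uniformly in $h$ and $\sigma$. Counterexamples would form a $\delta$-admissible sequence. By Corollary 4.6, its normalizing constants satisfy $|c|\ge(1+|\mu|^s)^{-1}$. This contradicts Proposition 4.3(a). A second use of Baire's theorem makes the threshold for $\Lambda$ uniform on a smaller open set $\mathcal U'$.

*Step 3: high frequencies of $h$.* Let $g=h-h_\Lambda$. Integrating (3.4) along the segment and using (4.3), we get
$$\frac{F_{H_0+h}(\mu)-F_{H_0+h_\Lambda}(\mu)}{\Theta_\infty\mu}=\hat g(\mu)+\int\hat g(\mu+i\xi)\,d\mathsf m(\xi),\qquad \int\langle\xi\rangle\,d|\mathsf m|\le\frac1{20}.$$
For $|\xi|\le\Lambda^{2/3}$ we have $\hat g(\mu+i\xi)=(1+o(1))\hat h(\mu+i\xi)$ and $|\varpi(\mu+i\xi)|\sim|\varpi(\mu)|$. This part gives the two main terms of (5.1).

For every $\xi$, the vanishing of $1-\tilde\varphi$ at $0$ gives
$$|\varpi(\mu)\,\hat g(\mu+i\xi)|\le C\Lambda^{s-\delta s}=C\Lambda^{1/2}.$$
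The set $|\xi|\ge\Lambda^{2/3}$ has $|\mathsf m|$-measure at most $\Lambda^{-2/3}$, so it contributes $o(1)$. ∎

### 5.2. The Matching Equation

Fix $H_0\in\mathcal U'$.

**Proposition 5.3** (Two profiles with the same $F$). *There are $a\in C_I^\infty$ and $h$ with $\|h\|_s<\infty$, both arbitrarily small, such that $g=a+h\ne0$ and $F_{H_0+g}=F_{H_0-g}$.*

*Proof.* *Step 1: the line and the multiplier.* Let $\Theta(\mu)=\alpha Q(0)/\mathcal W$, computed for $H_0$. It is meromorphic in $\operatorname{Re}\mu>-1.2$, and $\Theta\sim\Theta_\infty\mu$ in the strip by Proposition 4.5. Choose $\sigma\in(1.1,1.2)$ so that, on the line $\operatorname{Re}\mu=-\sigma$, the operator $I+\mathcal K_{H_0}$ is holomorphic and invertible, and $\mathcal W$ and $\Theta$ do not vanish.

Then $(\mu+3)/\Theta$ is continuous on the compactified line. A Cayley transform and Weierstrass's theorem give a real rational function $\mathsf r$ with $|\mathsf r\Theta-1|\le\frac1{30}$ on the line.

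Let $\|h\|_s\le\varepsilon$, and let $a$ lie in a small convex symmetric neighbourhood of $0$. For all profiles $H_0+ug$ with $|u|\le1$, there is then no pole in a fixed narrow strip $\Sigma_0$ to the right of the line, and
$$\bigl|\mathsf r\,\alpha Q(0)/\mathcal W-1\bigr|\le\tfrac14\qquad\text{in }\Sigma_0 . \tag{5.2}$$
For large $|\mu|$ this follows from (4.3). For the remaining bounded set of $\mu$ it follows from Proposition 3.4, once $\varepsilon\le\varepsilon_*$ and the neighbourhood are small.

*Step 2: the poles.* Put
$$\Phi_g=\tfrac12\,\varpi\,\mathsf r\,(F_{H_0+g}-F_{H_0-g}).$$
The functions $F_{H_0\pm g}$ are holomorphic for $\operatorname{Re}\mu>\mu_0$, and for $\mu\in\Sigma$ with $|\mu|>s$. In the remaining bounded region, $I+\mathcal K_{H_0}$ has finitely many singular points. Near each of them, reduction to finite dimensions writes $F_{H_0\pm g}$ as a quotient of holomorphic functions. The denominator is close to a fixed function which is not identically zero. By Hurwitz's theorem the number of poles is uniformly bounded.

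After shrinking $\varepsilon$ and the neighbourhood, we obtain an integer $N$ and a closed contour $\mathcal C$ to the right of $\Sigma_0$, both independent of $g$. In $\operatorname{Re}\mu>-\sigma$, the function $\Phi_g$ has at most $N$ poles, counted with multiplicity, and all lie inside $\mathcal C$. We choose $\mathcal C$ so that $I+\mathcal K_{H_0\pm g}$ is invertible on it.

Let $\Pi_g$ be the sum of the principal parts of $\Phi_g$. Outside $\mathcal C$ it is the Cauchy integral of $\Phi_g|_{\mathcal C}$. Put
$$\mathsf c(g)=\Bigl(\frac1{2\pi i}\oint_{\mathcal C}\mu^j\Phi_g\,d\mu\Bigr)_{0\le j<N}\in\mathbb R^N .$$
If $\mathsf c(g)=0$, then $\Pi_g=O(\mu^{-N-1})$ at infinity. Since it has at most $N$ poles, $\Pi_g=0$.

*Step 3: a weak norm.* Fix $\varepsilon$, and restrict $a$ to a subspace $\mathcal Y\subset C_I^\infty$ of dimension $N+1$. Put
$$|g|_*=\sup|a|+\sup\rho^{\frac1{10}-\sigma}|h| .$$
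By Montel's theorem, the ball $B_\varepsilon=\{\|h\|_s\le\varepsilon\}$ is compact for locally uniform convergence of $\hat h$. On this ball, that convergence is equivalent to convergence in $|\cdot|_*$. It also implies convergence in the norm $\|\cdot\|_8$ formed with any smaller $\sigma$. By Proposition 3.4, $\Phi_g|_{\mathcal C}$ is continuous for $|\cdot|_*$. In particular $\sup_{\Sigma_0}|\Pi_g|\to0$ as $|g|_*\to0$.

*Step 4: a self-map.* The function
$$\Psi_g=\varpi\hat h-\Phi_g+\Pi_g$$
is holomorphic in $\operatorname{Re}\mu>-\sigma$. Apply (5.1) to the base profiles $H_0\pm a$. There is $\Lambda_1$ such that $|\varpi\hat h-\Phi_g|\le\varepsilon/4$ for $\mu\in\Sigma_0$ with $|\mu|\ge\Lambda_1$.

For $\mu\in\Sigma_0$ with $|\mu|\le\Lambda_1$, integrate (3.4) over $-1\le u\le1$. By (3.13),
$$\int gQ\,\rho^{\mu-1}d\rho=Q(0)\hat h(\mu)+O(|g|_*).$$
With (5.2) this gives $|\varpi\hat h-\Phi_g|\le\varepsilon/4+C|g|_*$. Hence there is $\varepsilon_1>0$ such that
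$$|\Psi_g|\le\varepsilon/2\quad\text{in }\Sigma_0\qquad\text{whenever }|g|_*\le\varepsilon_1 .$$

The function $\Psi_g$ is of exponential type in the half-plane, by §3.2, Corollary 4.6 and (3.12). By Lemma 3.2,
$$\limsup_{\mu\to+\infty}\mu^{-1}\log|\Psi_g(\mu)|\le0 .$$
The Phragmén–Lindelöf theorem [Boa, Theorem 6.2.4] now gives $|\Psi_g|\le\varepsilon/2$ in the whole half-plane. Therefore $\Psi_g=\varpi\,\widehat{\mathcal Tg}$ for some $\mathcal Tg\in B_{\varepsilon/2}$. The maps $\mathcal T$ and $\mathsf c$ are odd. By Step 3 and Vitali's theorem they are continuous for $|\cdot|_*$.

*Step 5: the Borsuk–Ulam theorem.* Let $\epsilon>0$. Take a finite symmetric $\epsilon/2$-net of $B_{\varepsilon/2}$ for $|\cdot|_*$, and let $\mathcal Z$ be its span. The Schauder projection is an odd continuous map $\pi:B_{\varepsilon/2}\to B_{\varepsilon/2}\cap\mathcal Z$ with $|\pi h-h|_*\le\epsilon$.

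Consider the boundary of the symmetric convex body
$$\{(a,h)\in\mathcal Y\times\mathcal Z:\ |a+h|_*\le\varepsilon_1,\ \|h\|_s\le\varepsilon\}.$$
The odd map $g\mapsto(\mathsf c(g),\,h-\pi\mathcal Tg)$ sends it into $\mathbb R^N\times\mathcal Z$, whose dimension is one less than that of the body. By the Borsuk–Ulam theorem this map has a zero. At that zero $\|h\|_s\le\varepsilon/2$, and so $|g|_*=\varepsilon_1$.

Let $\epsilon\to0$ and use compactness. We obtain $g$ with
$$|g|_*=\varepsilon_1,\qquad \mathsf c(g)=0,\qquad h=\mathcal Tg .$$
The last two equations say that $\Pi_g=0$ and $\Phi_g=\Pi_g$. Thus $\Phi_g=0$. ∎

### 5.3. Proof of Main Theorem 2

Let $g$ be as in Proposition 5.3, and put $\Omega_1=\Omega_{H_0+g}$ and $\Omega_2=\Omega_{H_0-g}$. These are distinct graph domains of class $C^{2,1/5}$. By Lemma 5.1, $E$ is an eigenvalue for neither.

Fix $m\ge0$ and a spherical harmonic $Y_m\neq0$. Let $v_j\ne0$ be the leading Laurent coefficient, at $\mu=m+\frac{n-3}2$, of the meromorphic solution $v$ for $\Omega_j$. Put $u_j=r^{-(n-3)/2}v_jY_m$.

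By (3.10) and Lemma 3.3, $u_j=O(r^m)$ near the axis. The axis has zero capacity, so $u_j$ is a weak solution of (1.1) on all of $\Omega_j$, and hence lies in $H^2_{\rm loc}(\overline{\Omega_j})$. By (3.11), its part orthogonal to $e^{-\alpha z}$ decreases rapidly at infinity.

The surface component of $v_j$ is nonzero, since $E$ is not an eigenvalue. It is therefore the leading Laurent coefficient of $j_++Fj_-$, which is the same for both domains. So $u_1$ and $u_2$ have the same far field. Their surface component is a nonzero real solution of Bessel's equation, so the incoming datum is a nonzero multiple of $Y_m$.

The scattering matrix, composed with a fixed involution, sends the incoming datum of every such solution to its outgoing datum [W2, Theorem 6.9]. The spherical harmonics span $L^2(S^{n-2})$. Hence the two scattering matrices agree, and so do the two amplitudes. ∎

**Corollary 5.4** (Answer to [W2, Problem 7.21]). *For these two domains there is an incident wave whose two incoming scattering solutions do not agree near infinity, although the amplitudes are equal.*

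*Proof.* Since $u_1$ and $u_2$ have the same far field, they are the incoming scattering solutions of one incident wave [W2, Corollary 6.3]. Suppose that they agree near infinity. They then agree on the connected set $\Omega_1\cap\Omega_2$.

Let $\mathcal O$ be a component of the region between the two graphs, and let $u$ be whichever $u_j$ is defined there. It satisfies the Robin condition on both graphs, each with its downward normal. The graphs of $H_0+\tau g$, $|\tau|<1$, foliate $\mathcal O$. Their downward unit normal field $\nu$ has bounded divergence, namely the mean curvature of the leaves. Green's formula gives
$$\int_{\mathcal O}\bigl(|\nabla u|^2+\kappa^2|u|^2\bigr)=\alpha\int_{\mathcal O}\operatorname{div}(|u|^2\nu)\le\tfrac12\int_{\mathcal O}|\nabla u|^2+C\int_{\mathcal O}|u|^2,$$
with $C$ independent of $m$.

On the other hand $\int_{\mathcal O}|\nabla u|^2\ge\frac{m^2}4\int_{\mathcal O}|u|^2$, because $r\le2$ in $\mathcal O$. For large $m$ this forces $u=0$ in $\mathcal O$, and then everywhere by unique continuation. This is a contradiction. ∎
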